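# Integrality of Frobenius–Schur indicators: the Coxeter number threshold and the Sylow problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group is $FSZ_m$ if the $m$-th Frobenius–Schur indicators of its Drinfeld double are integers, and $FSZ$ if this holds for all $m$. We prove that a finite simple group of Lie type in characteristic $p\ge5$ is $FSZ_{p^j}$ if and only if its Coxeter number is at most $p^j$. We also settle three open problems. The Sylow subgroups of all symmetric groups are $FSZ$. Non-$FSZ$ $2$-groups and $3$-groups exist. Keilberg's conjecture that the $FSZ$ property is determined by Sylow subgroups is false.

## 1. Introduction

All abstract groups are finite, and $\zeta_m=e^{2\pi i/m}$. For $u,g\in G$ put
$$\gamma_m(u,g)=\gamma_m^G(u,g)=\#\{a\in G: a^m=(au)^m=g\}.$$
The simple modules of the Drinfeld double of $G$ are labelled by pairs $(u,\eta)$ with $\eta\in\operatorname{Irr}C_G(u)$. Their indicators
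$$\nu_m(u,\eta)=\frac1{|C_G(u)|}\sum_{g\in C_G(u)}\gamma_m(u,g)\,\eta(g)$$
are algebraic integers in $\mathbb Q(\zeta_m)$ [KSZ], and they are real [IMM]. Let $\mathbb Q_m(G)$ be the field they generate. Then
$$\mathbb Q_m(G)\subseteq\mathbb Q(\zeta_m+\zeta_m^{-1}),\tag{1}$$
and $G$ is $FSZ_m$ exactly when $\mathbb Q_m(G)=\mathbb Q$. A group is $FSZ^+$ if all its element centralizers are $FSZ$.

### Previous results

*Simple groups.* Iovanov, Mason and Montgomery [IMM] proved that $S_n$, $A_n$ and $PSL_2(q)$ are $FSZ$, and asked whether every simple group is. Computer calculations by Schauenburg [Sch] and Keilberg [K2] gave the counterexamples $G_2(5)$, $PSp_6(5)$ and four sporadic groups. The only infinite family known was Keilberg's [K4]: $PSp_{p^j+1}(q)$ is not $FSZ_{p^j}$ when $p\equiv1\pmod4$ and $q$ is an odd power of $p$.

*Sylow subgroups.* Keilberg conjectured that a group is $FSZ$ if and only if all its Sylow subgroups are [K2]. This led him to ask whether the Sylow subgroups of $S_n$ are $FSZ$ [K3]. He proved that the Sylow $p$-subgroup of $S_{p^3}$ is $FSZ$, and that the one of $S_{p^j}$ is $FSZ_{p^{j-1}}$. For $p\ge5$ he also constructed $FSZ$ $p$-groups that are not $FSZ^+$.

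*Small primes.* Non-$FSZ_{p^j}$ $p$-groups exist for $p\ge5$ [IMM, K1]. The existence of non-$FSZ$ $2$-groups and $3$-groups is posed as an open problem in [K2, K3, K4].

### New results

The Coxeter number of a group of Lie type, twisted or not, means that of the ambient simple algebraic group.

**Theorem A.** *Let $G$ be a finite simple group of Lie type in characteristic $p\ge5$, with Coxeter number $h$. Let $m=p^j$ with $j\ge1$. Then $G$ is $FSZ_m$ if and only if $h\le m$.*

For example, $PSL_n(q)$ and $PSU_n(q)$ are non-$FSZ$ whenever $n>p\ge5$. Over each finite field of characteristic at least $5$, only finitely many simple groups of Lie type are $FSZ$.

**Theorem B.** *For every prime $p$ and every $n$, the Sylow $p$-subgroups of $S_n$ are $FSZ$. More generally, so is every group built from abelian $p$-groups by direct products and the operation $D\mapsto D\wr\mathbb Z_p$. For $n\ge p^{11}$, the Sylow $p$-subgroups of $S_n$ are not $FSZ^+$.*

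**Theorem C.** *For every $m\ge2$, equality holds in (1):*

1. *for a metabelian group all of whose Sylow subgroups are abelian;*
2. *for a $p$-group, if $m$ is a power of the prime $p$.*

Thus non-$FSZ_m$ groups exist exactly when $m\notin\{1,2,3,4,6\}$. Part 1 disproves Keilberg's conjecture. Part 2, with $m=8$ and $m=9$, gives non-$FSZ$ $2$-groups and $3$-groups.

Theorem A does not address characteristics $2$ and $3$, or exponents $m$ that are not powers of $p$. We also leave open whether an $FSZ$ group can have a non-$FSZ$ Sylow subgroup. No proof below uses a computer.

## 2. Two general lemmas

For $n$ prime to $|G|$, let $\sigma_n$ be the Galois automorphism raising $|G|$-th roots of unity to the $n$-th power. The formula for $\nu_m$ and character orthogonality give the criterion of [IMM]:
$$\sigma_n\text{ fixes }\mathbb Q_m(G)\text{ pointwise}\iff\gamma_m(u,g^n)=\gamma_m(u,g)\text{ for all }u,g.\tag{2}$$

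A *test* is a triple $(g,C,\chi)$, where $C\le C_G(g)$ contains every $m$-th root of $g$, and $\chi\in\operatorname{Irr}C$. Put
$$S_m(g,\chi)=\sum_{a^m=g}\chi(a).$$
The first lemma is a form of Schauenburg's criterion [Sch].

**Lemma 1.** *For every test and every $n$ prime to $|G|$,*
$$\sum_{u\in C}\gamma_m(u,g^n)\chi(u)=\frac{\sigma_n\big(|S_m(g,\chi)|^2\big)}{\chi(1)}.\tag{3}$$
*Hence $|S_m(g,\chi)|^2\in\mathbb Q_m(G)$. Conversely, if these numbers are rational for all tests with $C=C_G(g)$, then $G$ is $FSZ_m$.*

*Proof.* The $m$-th roots of $g^n$ are the $n$-th powers of the $m$-th roots of $g$. Their sum is central in $\mathbb C[C]$, and acts in the representation $\chi$ by the scalar $\sigma_n(S_m(g,\chi))/\chi(1)$. The left side of (3) is $\sum\chi(a^{-1}b)$, taken over pairs of such roots. This proves (3). The other statements follow from (2), since $\gamma_m(\cdot,g^n)$ is a class function on $C_G(g)$ and vanishes outside it. ∎

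Write $O^{p'}(H)$ for the subgroup generated by the $p$-elements of $H$.

**Lemma 2.** *Let $m$ be a power of $p$, let $s\in G$ be a $p'$-element, and let $g$ be a $p$-element of $N=O^{p'}(C_G(s))$. For $n$ prime to $|G|$ and $u\in N$,*
$$\gamma_m^G\big(u,(s^mg)^n\big)=\gamma_m^N(u,g^n).$$
*For $u\notin N$ the left side is zero. In particular, if every $p$-element of $G$ has order dividing $2m$, then $G$ is $FSZ_m$.*

*Proof.* Separate each element into its $p$-part and $p'$-part. The $m$-th roots of $(s^mg)^n$ are then exactly the elements $s^na$ with $a\in N$ and $a^m=g^n$. For the last claim, every element of $G$ has the form $s^mg$. If $g$ has an $m$-th root, then $g^2=1$, so $g^n=g$. ∎

## 3. Proof of Theorem C

Write $\zeta=\zeta_m$.

### Abelian Sylow subgroups

Choose a prime $\ell\equiv1\pmod m$. Let $H=\mathbb F_\ell\rtimes\mathbb Z_m$ with faithful action, and let $x\mapsto\bar x$ be the projection to $\mathbb Z_m$. Define
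$$G=\{(x,y,c)\in H\times H\times\mathbb Z_{m^2}:\ \bar x+\bar y\equiv c \bmod m\}.$$
Then $G\cong\mathbb F_\ell^2\rtimes(\mathbb Z_m\times\mathbb Z_{m^2})$, so $G$ is metabelian with abelian Sylow subgroups.

Take the central element $g=(1,1,m)$ and the linear character $\chi(x,y,c)=\zeta^{\bar x}$. The $m$-th roots of $g$ are the elements of $G$ with $x^m=y^m=1$ and $c\equiv1\pmod m$.

Let $w(i)$ be the number of solutions of $x^m=1$ in $H$ with $\bar x=i$. Then $w(0)=1$, and $w(i)=\ell$ for $i\neq0$. Therefore
$$S_m(g,\chi)=m\sum_{i\in\mathbb Z_m}w(i)\,w(1-i)\,\zeta^i=m(\ell-\ell^2)(1+\zeta).$$
Since $|1+\zeta|^2=2+\zeta+\zeta^{-1}$, Lemma 1 proves part 1.

Two cases are worth noting.

- For $(m,\ell)=(5,11)$, the group has order $15125$. The smallest order of a non-$FSZ$ group recorded in [K2] is $5^6=15625$.
- For $(m,\ell)=(12,13)$, the exponent is $16\cdot9\cdot13$. By (1) and Lemma 2, this group is $FSZ_e$ for every prime power $e$, yet it is not $FSZ_{12}$. It is noted in [K2] that no such group was known.

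### Groups of prime power order

Let $m=p^j$. Suppose that $H$ is a $p$-group and $z\in Z(H)$ has order $m$. Put
$$N(k)=\#\{a\in H:a^m=z^k\}.$$
This depends only on $\gcd(k,m)$. Call $(H,z)$ *admissible* if $N(1)>0$ and $N(0)>N(m/p)$.

**Example 3.** Let $Q$ be a permutation $p$-group containing an element all of whose cycles have length $m$. Then $H=\mathbb Z_m\wr Q$, with $z=(1,\dots,1)$ in the base, is admissible.

To see this, fix $\sigma\in Q$ with $\sigma^m=1$. The $m$-th power of $(v,\sigma)$ is $(1+\sigma+\dots+\sigma^{m-1})v$, which is linear in $v$. So no fibre is larger than the kernel. For $\sigma=1$ the map is zero, which gives $N(0)>N(m/p)$. If all cycles of $\sigma$ have length $m$, then $z$ is in the image, which gives $N(1)>0$.

If $(H,z)$ is admissible, then so is $(H\times B,(z,1))$ for every $p$-group $B$.

**Lemma 4.** *Let $(H_1,z_1)$ and $(H_2,z_2)$ be admissible, and let $\langle x\rangle$ be cyclic of order $m^2$. Then*
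$$P=(H_1\times H_2\times\langle x\rangle)\big/\langle(z_1,z_2,x^{-m})\rangle$$
*satisfies $\mathbb Q_m(P)=\mathbb Q(\zeta+\zeta^{-1})$.*

*Proof.* Each element of $P$ is uniquely $(a_1,a_2)x^c$ with $0\le c<m$. Its $m$-th power is $(a_1^mz_1^c,\,a_2^mz_2^c)$. Take $g=(z_1,1)$ and the linear character $\chi=\zeta^c$. Then
$$S_m(g,\chi)=\sum_{c\in\mathbb Z_m}\zeta^cN_1(1-c)N_2(-c).$$

Write $N_i(k)=N_i(1)+E_i(k)$. Each $E_i$ is even and supported on multiples of $p$, so $E_1(1-c)E_2(-c)=0$. The primitive $d$-th roots of unity sum to $\mu(d)$, so
$$\sum_c\zeta^cE_i(c)=N_i(0)-N_i(m/p)=:\delta_i>0.$$
Thus $S_m(g,\chi)=N_1(1)\delta_2+N_2(1)\delta_1\,\zeta$. Both coefficients are positive integers, and Lemma 1 applies. ∎

Taking $H_1=H_2=\mathbb Z_m\wr\mathbb Z_m$ proves part 2 of Theorem C.

## 4. Proof of Theorem B

We strengthen the $FSZ$ property so that it passes to wreath products. Call a $p$-group $D$ *coherent* if, for every $g\in D$, every $\chi\in\operatorname{Irr}C_D(g)$ and every power $m$ of $p$, there is a root of unity $\xi$ such that
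$$S_e(g,\chi)\in\mathbb Q\,\xi^{m/e}\qquad\text{for all }e\mid m.$$

Coherent groups are $FSZ$. For exponents that are powers of $p$, this is Lemma 1. If $p\nmid k$, then the $mk$-th roots of $g^k$ are the $m$-th roots of $g$, which handles all other exponents.

**Proposition 5.** *Abelian $p$-groups are coherent. Coherence is preserved by direct products and by $D\mapsto D\wr\mathbb Z_p$.*

*Proof.* In an abelian group, let $e_0$ be the largest divisor of $m$ for which $g$ has an $e_0$-th root $a$. Choose $\xi$ with $\xi^{m/e_0}=\chi(a)$. For $e\mid e_0$, the $e$-th roots of $g$ form the coset of the $e$-torsion subgroup through $a^{e_0/e}$. Hence $S_e(g,\chi)\in\mathbb Z\,\xi^{m/e}$. The remaining sums are empty.

In a direct product the sums multiply, and we take the product of the $\xi$'s.

Now let $D$ be coherent, and let $g\in D^p\rtimes\langle\sigma\rangle$.

If $g\notin D^p$, then $S_e=0$ for $e>1$. Also $S_1=\chi(g)$ is $\chi(1)$ times a root of unity, so a suitable $\xi$ exists.

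If $g\in D^p$ and its entries are not all conjugate, then its centralizer lies in $D^p$, and the direct product case applies.

Otherwise we may assume $g=(d,\dots,d)$. Its centralizer is $C\wr\mathbb Z_p$, where $C=C_D(d)$. This group has two kinds of irreducible characters.

(a) *$\chi$ is induced from a character $\chi_1\otimes\dots\otimes\chi_p$ of $C^p$.* Then $S_e(g,\chi)=p\prod_iS_e(d,\chi_i)$, which has the required form.

(b) *$\chi$ extends $\chi_0^{\otimes p}$.* Then there is a linear character $\lambda$ of $\langle\sigma\rangle$ such that
$$\chi(v\sigma^i)=\lambda(\sigma^i)\chi_0(y)\qquad(0<i<p),$$
where $y$ is the product of the entries of $v$ along the cycle $\sigma^i$. For each $i$, every $y\in C$ arises from $|C|^{p-1}$ tuples $v$.

The entries of $(v\sigma^i)^p$ are $C$-conjugate to $y$. So, for $e>1$, we have $(v\sigma^i)^e=g$ exactly when $y^{e/p}=d$. Therefore
$$S_e(g,\chi)=S_e(d,\chi_0)^p+|C|^{p-1}\Big(\sum_{i=1}^{p-1}\lambda(\sigma^i)\Big)S_{e/p}(d,\chi_0),$$
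with the second term absent for $e=1$. The sum in parentheses is $p-1$ or $-1$. If $\xi$ works for $(d,\chi_0)$, then both terms lie in $\mathbb Q\,(\xi^p)^{m/e}$. ∎

Let $W_k$ be a Sylow $p$-subgroup of $S_{p^k}$. Then $W_1=\mathbb Z_p$ and $W_{a+b}=W_a\wr W_b$. A Sylow $p$-subgroup of $S_n$ is a direct product of groups $W_k$. This proves the positive assertions of Theorem B.

For the negative assertion we follow the idea in [K3] of realizing a central product as a centralizer. Let $m=p^j$ be the least power of $p$ with $m\ge5$, so $j\le3$. Let $c\in W_j$ be an $m$-cycle. The diagonal element $c_b=(c,\dots,c)$ of $W_j\wr W_b$ has centralizer $\mathbb Z_m\wr W_b$.

In $W_{2j+1}$ take
$$z_1=c_{j+1},\qquad z_2=(c_j,1,\dots,1)\in W_{2j}\wr\mathbb Z_p.$$
They are not conjugate, because only $z_2$ has fixed points. So $z=(z_1,z_2,1,\dots,1)\in W_{2j+2}$ has centralizer $H_1\times H_2$, where
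$$H_1=\mathbb Z_m\wr W_{j+1},\qquad H_2=(\mathbb Z_m\wr W_j)\times B$$
for some $p$-group $B$. Both pairs $(H_i,z_i)$ are admissible by Example 3.

The element $x=(z,1,\dots,1)c\in W_{2j+2}\wr W_j$ satisfies $x^m=(z,\dots,z)$. Its centralizer is generated by $x$ and the diagonal copy of $H_1\times H_2$. It is therefore the non-$FSZ$ group $P$ of Lemma 4.

Passing repeatedly from $x$ to $(x,1,\dots,1)$ shows that $P$ is a direct factor of a centralizer in $W_k$ for every $k\ge3j+2$. A group with a non-$FSZ$ direct factor is non-$FSZ$. Since $3j+2\le11$, Theorem B follows. ∎

## 5. Irrationality of generalized Kloosterman sums

Let $p\ge5$, and let $q>1$ and $m>1$ be powers of $p$. Fix a nontrivial additive character $\psi_0$ of $\mathbb F_q$. For $\mathbf n=(n_1,\dots,n_r)$ and $c\in\mathbb F_q^\times$, put
$$K_{\mathbf n}(c)=\sum_{t_1^{n_1}\cdots t_r^{n_r}=c}\psi_0(t_1+\dots+t_r),\qquad t_i\in\mathbb F_q^\times .$$

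We need three families of vectors, in which exponents denote repetition:
$$\mathrm A:\ (1^m),\qquad \mathrm{BC}:\ (1,2^{(m-1)/2}),\qquad \mathrm D:\ (1^3,2^{(m-3)/2}).$$
We also need the following exceptional cases.

| $\mathbf n$ | $p$ | $\prod_i\binom{2n_i}{n_i}\bmod p$ |
|---|---|---|
| $(2,3)$ | 5 | 0 |
| $(2,2,3,4)$ | 11 | 9 |
| $(1,1,2,2,2,3)$ | 11 | 10 |
| $(1,2,2,2,3,3,4)$ | 17 | 7 |
| $(2,2,3,3,4,4,5,6)$ | 5 | 0 |
| $(2,2,3,3,4,4,5,6)$ | 29 | 4 |
| $(1,1,2,2,3,4)$ | 13 | 9 |
| $(1,2,2,4,4,6)$ | 19 | 1 |
| $(1,2,2,3,4,5,6)$ | 23 | 13 |

**Proposition 6.** *In each of these cases, $|K_{\mathbf n}(c)|^2$ is irrational for some $c\in\mathbb F_q^\times$.*

*Proof.* Write $K=K_{\mathbf n}$, and suppose that every $|K(c)|^2$ is rational.

In all cases $\sum n_i\equiv1\pmod{p-1}$. So for $t\in\mathbb F_p^\times$, the automorphism $\zeta_p\mapsto\zeta_p^t$ sends $K(c)$ to $K(tc)$. Hence $|K(c)|^2=K(c)K(-c)$, and this function of $c$ is invariant under $\mathbb F_p^\times$.

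**Reduction to Jacobi sums.** Choose a prime $\mathfrak p$ of $\mathbb Z[\zeta_{q-1}]$ above $p$. It is unramified, with residue field $\mathbb F_q$. Let $\omega$ be the Teichmüller character. For $a,k$ modulo $q-1$, put
$$\tau_a=-\sum_{x\ne0}\omega(x)^{-a}\psi_0(x),\qquad J(k,a)=\frac{\tau_a\tau_{k-a}}{\tau_k}.$$
We have $\sum_cK(c)\omega(c)^{-a}=(-1)^r\prod_i\tau_{an_i}$. By Fourier inversion, $\sum_cK(c)K(-c)\omega(c)^{-k}$ is a nonzero multiple of
$$\Delta(k)=\sum_{a\bmod (q-1)}(-1)^a\prod_iJ(kn_i,an_i).$$
Invariance under $\mathbb F_p^\times$ therefore gives
$$\Delta(k)=0\qquad\text{whenever }(p-1)\nmid k.\tag{4}$$

Let $\langle a\rangle\in[0,q-2]$ be the residue of $a$ modulo $q-1$. We use the classical congruence
$$J(k,a)\equiv\binom{\langle k\rangle}{\langle a\rangle}\pmod{\mathfrak p}.\tag{5}$$
To check it, take $a=\langle a\rangle$ and $b=\langle k-a\rangle$. If $a=0$ or $b=0$, then $J=1$. If $a+b=q-1$, then $J=\pm q$. Otherwise $-J$ is a Jacobi sum, and
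$$J\equiv-\sum_{x\ne0}x^{-a}(1-x)^{q-1-b}=(-1)^a\binom{q-1-b}{a}.$$
This is congruent to $\binom{a+b}a$ if $a+b<q-1$, and is zero otherwise.

We now contradict (4) in each case. Put $Q=(q-1)/2$. Congruences are modulo $\mathfrak p$ unless stated otherwise.

**Type D and the exceptional cases.** Take $k=2$. Every vector here contains a $2$. If $q=5$, this forces $a\in\{0,2\}$ in (5), and $\Delta(2)\equiv2$.

Suppose $q>5$. Then $2n_i<q-1$ for every $i$. The entry $2$ restricts the nonzero terms modulo $\mathfrak p$ to
$$a\in\{0,1,2,Q,Q+1,Q+2\}.$$
The last three terms vanish if some $n_i=1$. They also vanish if some $n_i=3$ and $q\ge25$, since then $\langle3a\rangle>6$. In these cases
$$\Delta(2)\equiv2-\prod_i\binom{2n_i}{n_i}.$$
For the exceptional vectors this is nonzero by the table. In type D it is $2-\frac43\,6^{(m-1)/2}$, which is congruent to $\frac23$ or $\frac{10}3$. When $p=5$ only the first value occurs, so this too is nonzero.

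The one remaining case is $\mathbf n=(2,2,3,4)$ with $q=11$. Here $a=5,6,7$ contribute $-6,0,-6$. Hence $\Delta(2)\equiv2-9-12\equiv3$.

**Type BC.** We apply (5), using $Q\equiv-\frac12\pmod p$. None of the values of $k$ below is divisible by $p-1$.

- If $q\equiv3\pmod4$, then $\Delta(Q+1)\equiv2-2(Q+1)\equiv1$.
- If $q\equiv1\pmod4$ and $q$ is not a square, then $\Delta(Q)\equiv2$.
- If $q$ is a square, put $\varepsilon=6^{(m-1)/2}\equiv\pm1$. Then
$$\Delta(2)\equiv2-2\varepsilon,\qquad\Delta(Q+2)\equiv2\left(1-(Q+2)\varepsilon+\binom{Q+2}2\right).$$
For $\varepsilon\equiv-1$ the first value is $4$. For $\varepsilon\equiv1$ the second is $-\frac14$.

**Type A.** Here we work modulo $\mathfrak p^2$. Let $k$ be even with $2\le k\le p-3$. Raising (5) to the $m$-th power gives $J(k,a)^m\equiv\binom k{\langle a\rangle}^p\pmod{\mathfrak p^2}$. So (4) implies
$$\sum_{a=0}^k(-1)^a\binom ka^p\equiv0\pmod{p^2}.$$

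Let $\phi(x)=(x^{p-1}-1)/p\bmod p$ be the Fermat quotient. It satisfies $\phi(xy)=\phi(x)+\phi(y)$. Subtracting $\sum(-1)^a\binom ka=0$ and dividing by $p$, we get
$$\sum_{a=0}^k(-1)^a\binom ka\,\phi\!\left(\binom ka\right)=0\quad\text{in }\mathbb F_p.\tag{6}$$

For $k=2$ this says $\phi(2)=0$. Now let $k\ge4$, and suppose that $\phi$ vanishes on $1,\dots,k-2$. Then $\phi(k)=\phi(2)+\phi(k/2)=0$. Consequently $\phi\big(\binom ka\big)$ equals $\phi(k-1)$ for $2\le a\le k-2$, and is zero for the other $a$. So (6) reads $2(k-1)\phi(k-1)=0$.

By induction, $\phi$ vanishes on $1,\dots,p-3$. Hence $\phi(p-1)=\phi(2)+\phi(\frac{p-1}2)=0$. But $(p-1)^{p-1}\equiv1+p\pmod{p^2}$, so $\phi(p-1)=1$. This contradiction completes the proof. ∎

## 6. Proof of Theorem A

We use two published results about a simple algebraic group in characteristic $p$.

- **Order formula** [Te, Corollary 0.5]. The largest order of a unipotent element is the least power of $p$ that is at least $h$. Regular unipotent elements have this order.
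- **Lie algebra version** [Mc, §5]. If $p$ is a good prime and $p<h$, then $X^{[p]}\ne0$ for every regular nilpotent element $X$.

If $h\le m$, the order formula and Lemma 2 show that the group is $FSZ_m$.

For $h>m$, we first treat two sets of *basic cases*:

- **(I)** $h=m+1$; or the type is $E_8$ and $m=25$.
- **(II)** The type and $m=p$ are $(E_7,13)$, $(E_8,19)$ or $(E_8,23)$.

**Proposition 7.** *In every basic case, the simple group has a test $(g,C,\chi)$ with $g$ a $p$-element and $|S_m(g,\chi)|^2\notin\mathbb Q$.*

The proof occupies §§6.1–6.4. We construct an irreducible character of Gelfand–Graev type whose root sum is a rational multiple of one of the sums in §5.

### 6.1. Notation

Write the simple group as $G/Z$. Here $G=\mathbf G^F$, the group $\mathbf G$ is simply connected, $F$ is a Frobenius map over $\mathbb F_q$, and $Z=Z(\mathbf G)^F$ is a $p'$-group.

Fix an $F$-stable Borel subgroup $\mathbf{TU}$, with $\mathbf T$ also $F$-stable, and put $U=\mathbf U^F$. Denote the simple roots by $\alpha_i$, the root elements by $x_\alpha(t)$, and the root vectors by $e_\alpha$. Normalize so that $F(x_{\alpha_i}(t))=x_{\alpha_{\rho i}}(t^q)$ for a diagram symmetry $\rho$. Let $\mathbf U_e$ be the product of the root groups of height at least $e$.

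For $a\in\mathbf U$, let $t_i=t_i(a)$ be its simple root coordinates, and put $X_a=\sum t_ie_{\alpha_i}$. The element $a$ is regular exactly when all $t_i\ne0$. For $\beta=\sum b_i\alpha_i$, write $t^\beta=\prod t_i^{b_i}$. The formula
$$\psi(a)=\psi_0\Big(\sum_it_i(a)\Big)$$
defines a linear character of $U$.

In case (I), let $\mathcal B=\{\theta\}$, where $\theta$ is the highest root. In case (II), let $\mathcal B$ be the set of roots of height $p$. These are listed below in Bourbaki's numbering, with data used in §6.3.

| Case | $\mathcal B$ | $k$ | $\iota$ | $\mathbf L'$ | $\mathbf M$ | $\dim\mathbf R$ |
|---|---|---|---|---|---|---|
| $E_7,13$ | 1123321, 1223221 | 6 | $(2\,5)$ | $D_5A_1$ | $B_4A_1$ | 42 |
| $E_8,19$ | 22343221, 12343321, 12244321 | 7 | $(1\,6)(3\,5)$ | $E_6A_1$ | $F_4A_1$ | 81 |
| $E_8,23$ | 22454321, 23354321 | 1 | $(2\,3)$ | $D_7$ | $B_6$ | 78 |

In both cases, the roots in $\mathcal B$ have a common height $d$, and each involves every simple root.

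In case (II), consecutive listed roots differ by some $\alpha_i-\alpha_{\iota i}$. Each consecutive pair lies below one root of height $p+1$, and these are all the roots of that height. The structure constants are $\pm1$. This gives:

$(*)$ For regular $a$, the kernel of $\operatorname{ad}X_a$ on the height-$p$ subspace is a line. It is spanned by a vector with all coordinates nonzero.

### 6.2. The power map

**Lemma 8.** *There are nonzero constants $\kappa_\beta$ such that, for all $a\in\mathbf U$,*
$$a^m\equiv\prod_{\beta\in\mathcal B}x_\beta(\kappa_\beta t^\beta)\pmod{\mathbf U_{d+1}}.$$

*Proof.* The operator $\operatorname{Ad}(a^m)-1=(\operatorname{Ad}a-1)^m$ raises heights by at least $m$. Since $\operatorname{ad}$ is injective on $\operatorname{Lie}\mathbf U$, this gives $a^m\in\mathbf U_m$. Also, $a$ commutes with $a^m$. So the lowest-height term of $a^m$, viewed in the Lie algebra, is killed by $\operatorname{ad}X_a$.

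Suppose that $a$ is regular. Then $a^m\ne1$ by the order formula.

- If $h=m+1$, then $a^m$ is a nontrivial element of the highest root group.
- The same holds for $(E_8,25)$. There is exactly one root of each height $25,\dots,29$, so $\operatorname{ad}X_a$ is injective in heights $25,\dots,28$.
- In case (II), $(\operatorname{ad}X_a)^p\ne0$, so the lowest term has height $p$. All its coordinates are nonzero by $(*)$.

By density, $a^m\in\mathbf U_d$ for all $a$. For $\beta\in\mathcal B$, the $\beta$-coordinate of $a^m$ is a polynomial on the affine space $\mathbf U$ with no zeros where $\prod t_i\ne0$. It is therefore a nonzero constant times a monomial in the $t_i$. Equivariance under $\mathbf T$ forces this monomial to be $t^\beta$. ∎

For $c\in\mathbb F_q^\times$, put
$$g=g_c=\prod_{\beta\in\mathcal B}x_\beta(\kappa_\beta c),\qquad V=C_U(g).$$
We have $g\in U$. In case (I) this holds because $t^\theta$ takes every value of $\mathbb F_q^\times$ on $U$: norms are surjective, and the coefficients of $\theta$ have greatest common divisor $1$. In case (II) everything is defined over $\mathbb F_p$.

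### 6.3. The centralizer and the root sum

Partition the simple roots into *classes*: the $\rho$-orbits in case (I), and the $\iota$-orbits in case (II). The roots within a class are mutually orthogonal. For type $A_m$ this uses that $m$ is odd.

We construct a group $C$ with $ZV\le C\le C_G(g)$ that contains all $p$-elements of $C_G(g)$ and has the following properties.

**(a)** Every double coset in $V\backslash C/V$ contains some $n\in N_{\mathbf G}(\mathbf T)$ whose Weyl group image $w$ makes $\operatorname{ht}(w\alpha_i)$ constant on each class.

**(b)** For each class $o$, there is a subgroup $Y_o\le V$ inside the product of the root groups of $o$. It is the additive group of a finite field, and $\psi$ is nontrivial on it. Each $n\in\mathbf T\cap C$ acts on it as multiplication by $\alpha_i(n)$, for a chosen $\alpha_i\in o$. If this scalar is $1$, then all roots in $o$ are trivial on $n$.

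**(c)** The sum $\sum_{a\in U,\ a^m=g}\psi(a)$ is a nonzero rational multiple of $K_{\mathbf n}(c')$. Here $\mathbf n$ is one of the vectors of §5, and $c\mapsto c'$ is a permutation of $\mathbb F_q^\times$.

**Case (I).** Here $V=U$, and we take $C=C_G(g)$. Property (a) is the Bruhat decomposition of $G$, in which $w$ commutes with $\rho$. For (b), take the simple root subgroups $Y_o\cong\mathbb F_{q^{|o|}}$ of $G$.

For (c), let $\mathbf n$ be the coefficient vector of $\theta$. It is of type A, BC or D, or appears in the first six rows of the table in §5. By Lemma 8, $a^m=g$ exactly when $t^\theta=c$. So the sum in (c) is a positive multiple of
$$K'(c)=\sum_{t^\theta=c,\ t_{\rho i}=t_i^q}\psi_0\Big(\sum t_i\Big).$$
The transform $\sum_cK'(c)\omega(c)^{-a}$ is a product of Gauss sums over the fields $\mathbb F_{q^{|o|}}$. By the Hasse–Davenport relation it equals $\pm\prod_i\tau_{an_i}$, with a sign independent of $a$. Hence $K'=\pm K_{\mathbf n}$.

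**Case (II).** Let $\mathbf P$ be the standard maximal parabolic subgroup omitting the node $k$. Let $\mathbf L'$ be the derived group of its Levi factor. Let $\mathbf M$ be the fixed group of the pinned graph automorphism $\iota$ of $\mathbf L'$. Their types are given in §6.1.

The root groups whose $\alpha_k$-coefficient is $2$ form a vector group, which is an $\mathbf L'$-module. In the order of the table, it is:

- the natural $D_5$-module, with heights from $9$ to $17$;
- a $27$-dimensional $E_6$-module, with heights from $11$ to $27$;
- the natural $D_7$-module, with heights from $17$ to $29$.

In each case $\mathbf M$ fixes a nonzero vector $e_0$. The sum of the positive coroots of $\mathbf L'$ is a cocharacter of $\mathbf M$, so $e_0$ lies in the middle height $p$.

The vector $e_0$ is killed by $\sum_{i\ne k}e_{\alpha_i}\in\operatorname{Lie}\mathbf M$. It is also killed by $e_{\alpha_k}$, because $\beta+\alpha_k$ is not a root for $\beta\in\mathcal B$. By $(*)$, applied with all $t_i=1$, it is proportional to $\sum\kappa_\beta e_\beta$. So $\mathbf M$ centralizes $g$.

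The roots in $\mathcal B$ are mutually orthogonal, and their sum is the $k$-th fundamental weight. So the weighted Dynkin diagram of $g$ has a $1$ at node $k$ and zeros elsewhere. Its class is $2A_1$, $3A_1$, $2A_1$ in the three cases.

By the standard centralizer tables ([Ca, §13.1], [LS, Chapter 22]), the unipotent radical $\mathbf R\le R_u(\mathbf P)$ of $C_{\mathbf G}(g)^\circ$ has the dimension listed in §6.1. The reductive part has the type of $\mathbf M$, and the component group has order prime to $p$. Thus $C_{\mathbf G}(g)^\circ=\mathbf R\rtimes\mathbf M$, and we take
$$C=Z\,\mathbf R^F\mathbf M^F.$$
The group $\mathbf R^F(U\cap\mathbf M)$ is a Sylow $p$-subgroup of $C_G(g)$ contained in $V$, so it equals $V$.

Property (a) now follows from the Bruhat decomposition of $\mathbf M^F$, whose Weyl group consists of the $\iota$-fixed elements of the Weyl group of $\mathbf L'$.

For (b), take $Y_o=\{\prod_{\alpha\in o}x_\alpha(t):t\in\mathbb F_q\}$. On this group $\psi$ is $t\mapsto\psi_0(|o|t)$. An element $n\in\mathbf T\cap C$ satisfies $\beta(n)=1$ for all $\beta\in\mathcal B$, and hence $\alpha_i(n)=\alpha_{\iota i}(n)$.

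For (c), counting positive roots shows that $[U:V]$ is
$$q^{63-42-17}=q^4,\qquad q^{120-81-25}=q^{14},\qquad q^{120-78-36}=q^6$$
in the three cases. These are also the orders of $\mathbf U_{p+1}^F$. The $U$-conjugacy class of $g$ is contained in $g\mathbf U_{p+1}^F$, so it equals that coset.

Conjugation by $U$ preserves the coordinates $t_i$. By Lemma 8, every tuple $t$ with $t^\beta=c$ for all $\beta\in\mathcal B$ therefore arises from the same positive number of $p$-th roots of $g$. No other tuple arises.

These conditions on $t$ say that $t_i=t_{\iota i}$ for all $i$, and that $t^\beta=c$ for one $\beta$. Merge each pair of equal variables into the single variable $2t_i$. This gives (c), with $\mathbf n$ in the last three rows of the table in §5, and with $c'/c$ a fixed power of $2$.

### 6.4. An irreducible character

Extend $\psi|_V$ to $ZV$, trivially on $Z$.

**Lemma 9.** *The character $\chi=\operatorname{Ind}_{ZV}^C\psi$ is irreducible.*

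*Proof.* We begin as in the usual proof of multiplicity one for Gelfand–Graev characters [Ca, §8.1]. Take $n$ as in (a), and suppose that
$$\psi(nyn^{-1})=\psi(y)\qquad\text{whenever }y\in V\text{ and }nyn^{-1}\in V.$$
By Mackey's criterion, it suffices to show that $n\in Z$.

Suppose that $\operatorname{ht}(w\alpha_i)\ge2$ for some $\alpha_i$, lying in the class $o$. Then $nY_on^{-1}\le\mathbf U_2\cap C_G(g)\le V$, and $\psi$ is trivial on this subgroup. This contradicts (b). So $\operatorname{ht}(w\alpha_i)\le1$ for all $i$.

Since $n$ centralizes $g$, the element $w$ permutes $\mathcal B$. For $\beta=\sum b_i\alpha_i\in\mathcal B$ we get
$$\sum_ib_i=\operatorname{ht}(w\beta)=\sum_ib_i\operatorname{ht}(w\alpha_i).$$
All $b_i$ are positive, so every $w\alpha_i$ has height $1$. Hence $w=1$ and $n\in\mathbf T$.

Now $n$ preserves a nontrivial additive character of each $Y_o$. By (b), $\alpha_i(n)=1$ for all $i$. Therefore $n\in Z$. ∎

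*Proof of Proposition 7.* The $m$-th roots of $g$ are $p$-elements of $C_G(g)$. So they all lie in $C$, and those in $ZV$ are exactly those in $U$. Frobenius reciprocity gives
$$S_m(g,\chi)=[C:ZV]\sum_{a\in U,\ a^m=g}\psi(a).$$
By (c) and Proposition 6, we can choose $c$ so that $|S_m(g,\chi)|^2\notin\mathbb Q$.

Finally, $\chi$ is trivial on $Z$, and the $m$-th roots of $g$ map bijectively onto those of $gZ$. So $(gZ,C/Z,\chi)$ is the required test. ∎

### 6.5. Reduction to the basic cases

Let $G$ again denote the simple group. Suppose that $h>m$ and that the case is not basic.

We find a $p'$-element $s\in G$ whose centralizer in the algebraic group has an $F$-stable simple component with Coxeter number $m+1$. We use the standard description of semisimple centralizers [GLS, Chapter 4].

For linear, unitary and symplectic groups, let $s$ act as $-1$ on a subspace of dimension $m+1$, and as $1$ on a complement. If there is a form, take the decomposition to be orthogonal.

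For orthogonal groups, the natural module has dimension at least $m+4$. Use a nondegenerate subspace of dimension $m+3$, choosing its discriminant so that $s$ has trivial spinor norm.

For exceptional groups, use the following centralizers. The number in parentheses is the order of $s$ in the simply connected group.

| | $m=5$ | $m=7$ | $m=11$ | $m=13$ | $m=17$ |
|---|---|---|---|---|---|
| $F_4$ | $C_3A_1$ (2) | $B_4$ (2) | | | |
| $E_6$, ${}^2E_6$ | $A_5A_1$ (2) | $D_5T_1$ (2) | | | |
| $E_7$ | $A_5A_2$ (3) | $A_7$ (4) | $E_6T_1$ (3) | | |
| $E_8$ | $A_5A_2A_1$ (6) | $A_7A_1$ (4) | $E_6A_2$ (3) | $D_8$ (2) | $E_7A_1$ (2) |

These classes are $F$-stable. In $F_4$ and $E_6$, an involution class is determined by its centralizer type. In $E_7$ and $E_8$, the Weyl group contains $-1$, and $q\equiv\pm1$ modulo the order of $s$. By Lang's theorem each class has a rational point. The first listed component has Coxeter number $m+1$. It is the only component of its type, so it is $F$-stable.

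In every case, $N=O^{p'}(C_G(s))$ is a central product of groups of Lie type, and its centre is a $p'$-group. Thus $N/Z(N)=G_0\times G_1$, where $G_0$ is a simple group in case (I).

Take the test $(g_0,C_0,\chi_0)$ for $G_0$ from Proposition 7. Let $g\in N$ be the unique $p$-element above $(g_0,1)$, and inflate $\chi_0$ to the preimage of $C_0\times G_1$. This gives a test for $N$, with sum
$$S_m(g_0,\chi_0)\cdot\#\{a\in G_1:a^m=1\}.$$
Its squared modulus is irrational. By (3), $\gamma_m^N(u,g^n)\ne\gamma_m^N(u,g)$ for some $u$ and $n$, and we may take $n$ prime to $|G|$. By Lemma 2 and (2), $G$ is not $FSZ_m$. This proves Theorem A. ∎

### 6.6. Comparison with reported computations

Theorem A recovers the known non-$FSZ$ results for $G_2(5)$ and the simple symplectic groups. Our results conflict with two reported computer checks. In both cases the relevant sum can be evaluated by hand.

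- In [K2], $G_2(5)$ and $PSp_6(5)$ are given as the only non-$FSZ$ simple groups smaller than the Harada–Norton group. Theorem A adds $\Omega_7(5)$, which has the same order as $PSp_6(5)$. For both of these groups the sum is $K_{(1,2,2)}(1)=3\zeta_5-2\zeta_5^{-1}$.
- In [K4, Example 5.2], the Sylow $7$-subgroup $U$ of $Sp_8(7)$ is reported to be $FSZ$. However, the root sum of the linear character $\psi$ at $g_1$ is a positive multiple of
$$K_{(1,2,2,2)}(1)=2\zeta_7+9\zeta_7^2-12\zeta_7^4.$$
Its squared modulus is irrational, so $U$ is not $FSZ_7$ by Lemma 1.

## References

[Ca] R. W. Carter, *Finite Groups of Lie Type: Conjugacy Classes and Complex Characters*, Wiley, 1985.

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[IMM] M. Iovanov, G. Mason, S. Montgomery, *FSZ-groups and Frobenius–Schur indicators of quantum doubles*, Math. Res. Lett. 21 (2014); arXiv:1208.4153.

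[KSZ] Y. Kashina, Y. Sommerhäuser, Y. Zhu, *On higher Frobenius–Schur indicators*, Mem. Amer. Math. Soc. 181 (2006).

[K1] M. Keilberg, *Examples of non-FSZ p-groups for primes greater than three*, Proc. Amer. Math. Soc. 146 (2018), 85–92.

[K2] M. Keilberg, *The FSZ properties of sporadic simple groups*, arXiv:1610.03625.

[K3] M. Keilberg, *Some behaviors of FSZ groups under central products, central quotients, and regular wreath products*, arXiv:1704.05196.

[K4] M. Keilberg, *A family of non-FSZ finite symplectic groups*, arXiv:1901.11320.

[LS] M. W. Liebeck, G. M. Seitz, *Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras*, AMS, 2012.

[Mc] G. J. McNinch, *Abelian unipotent subgroups of reductive groups*, J. Pure Appl. Algebra 167 (2002); arXiv:math/0007056.

[Sch] P. Schauenburg, *Higher Frobenius–Schur indicators for Drinfeld doubles of finite groups through characters of centralizers*, arXiv:1604.02378.

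[Te] D. M. Testerman, *$A_1$-type overgroups of elements of order p in semisimple algebraic groups and the associated finite groups*, J. Algebra 177 (1995), 34–76.
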